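\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\Kl}{\underline K}
\newcommand{\Ku}{\overline K}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cp}{\operatorname{cap}}
\newcommand*\diff{\mathop{}\!\mathrm{d}}
\allowdisplaybreaks

\begin{document}
\title[Principal eigenpairs of the weighted \MakeLowercase{$p$}-Laplacian]
{On necessary and sufficient conditions for a principal eigenpair of the weighted \MakeLowercase{$p$}-Laplacian}
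\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the eigenvalue problem
\[
-\dv\big(L(x)|\nabla u|^{p-2}\nabla u\big)=\lambda K(x)|u|^{p-2}u,\qquad u\in\D^{1,p}_0(\Omega;L),
\]
in an arbitrary open set $\Omega\subset\R^N$, where $K$ may change sign. Of the locally integrable weight $L>0$ we ask only that $\D^{1,p}_0(\Omega;L)$ be a space of functions. We prove that the first eigenvalue is attained, stably under small changes of $K$, if and only if a gap condition holds, and we characterize when it is simple with a positive eigenfunction. More generally, we determine exactly when all weights between two given ones have a principal eigenpair. For radial bounds $L\ge v(|x|)$, $|K|\le w(|x|)$ this gives the optimal form of a theorem of Dr\'abek, Ho and Sarkar. A main tool is a compactness theorem which needs no Poincar\'e or Sobolev inequality and no integrability of negative powers of $L$.
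\end{abstract}
\maketitle

\section{Introduction and main results}\label{S1}

This paper is concerned with the eigenvalue problem
\begin{equation}\label{P}
\begin{cases}
-\dv\big(L(x)|\nabla u|^{p-2}\nabla u\big)=\lambda K(x)|u|^{p-2}u&\text{in }\Omega,\\
u=0&\text{on }\partial\Omega,
\end{cases}
\end{equation}
where $1<p<\infty$, $N\ge2$ and $\Omega\subset\R^N$ is a nonempty open set. All weights are locally integrable, and $L>0$ a.e. Let $\D=\D_0^{1,p}(\Omega;L)$ be the completion of $C_c^1(\Omega)$ in the norm $\|u\|:=(\int_\Omega L|\nabla u|^p\diff x)^{1/p}$. Convergence in measure always refers to the finite measure $m(E):=\int_Ee^{-|x|}\diff x$, and $L^0(\Omega)$ is the space of measurable functions with this convergence. We use two assumptions:
\begin{itemize}
\item[(D)] the inclusion $C_c^1(\Omega)\subset L^0(\Omega)$ extends to a continuous injective map $\D\to L^0(\Omega)$;
\item[(K)] there is $C$ such that $\int_\Omega K^+|u|^p\diff x\le C\|u\|^p$ for all $u\in C^1_c(\Omega)$.
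\end{itemize}
Condition (D) says that the elements of $\D$ are functions, which is needed to pose \eqref{P} in $\D$. By Fatou's lemma (K) then extends to $u\in\D$, so that $\int_\Omega K|u|^p\diff x\in[-\infty,\infty)$ is well defined. There is no restriction on $K^-$. If $K^+\not\equiv0$, put
\[
\lambda_1=\lambda_1(K):=\inf\Big\{\|u\|^p:\ u\in\D,\ \int_\Omega K|u|^p\diff x=1\Big\}.
\]
For $K\ge0$, condition (K) is equivalent to $\lambda_1>0$.

\begin{definition}
A number $\lambda$ is an \emph{eigenvalue} of \eqref{P}, with \emph{eigenfunction} $u\in\D\setminus\{0\}$, if for every $\xi\in\D$ we have $K|u|^{p-1}\xi\in L^1(\Omega)$ and
\begin{equation}\label{weak}
\int_\Omega L|\nabla u|^{p-2}\nabla u\cdot\nabla\xi\diff x=\lambda\int_\Omega K|u|^{p-2}u\,\xi\diff x.
\end{equation}
Problem \eqref{P} \emph{has a principal eigenpair} if (D) holds, $\lambda_1>0$, and $\lambda_1$ is an eigenvalue whose eigenfunctions are the nonzero multiples of one function that is positive a.e.
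\end{definition}

Our starting point is a theorem of Dr\'abek, Ho and Sarkar \cite{DHS} for the domain $A_{R_1}^{R_2}=\{R_1<|x|<R_2\}$. Given positive functions $v,w$ on $(R_1,R_2)$, write $\rho=r^{N-1}v$, $\sigma=r^{N-1}w$, $p'=p/(p-1)$ and
\[
P(r):=\min\Big\{\int_{R_1}^r\rho^{1-p'}\diff\tau,\ \int_r^{R_2}\rho^{1-p'}\diff\tau\Big\}^{p-1}.
\]
Their condition on $v$ and $w$ is
\begin{itemize}
\item[(A)] $\rho^{1-p'},\sigma\in L^1_{\rm loc}(R_1,R_2)$, $P$ is finite, and $\int_{R_1}^{R_2}P\sigma\diff r<\infty$.
\end{itemize}
By \cite[Theorem 1.2]{DHS} there is a principal eigenpair if (A) holds, $L\ge v(|x|)$, $|K|\le w(|x|)$, $K^+\not\equiv0$ and, in addition,
\begin{equation}\label{Ls}
L^{-s}\in L^1_{\rm loc}\quad\text{for some }s>N/p\text{ with }s\ge1/(p-1).
\end{equation}
This extends the case $L\equiv1$ treated in \cite{ADS}. Hypothesis \eqref{Ls} comes from the theory in \cite{DKN}. A version on $\R^N$, with $L$ bounded below by a power of $|x|$, is due to Joseph and Sarkar \cite{JS}.

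More is known for nondegenerate operators. For $L\equiv1$ and $p<N$, Anoop and Das \cite{AD}, building on Maz'ya \cite{Maz}, characterized the weights for which $u\mapsto\int K|u|^p$ is compact. Existence without compactness, under gap conditions, was proved by Tertikas \cite{Ter}, Smets \cite{Sme} and in \cite{AD}, assuming that the closure of the singular set of the weight is countable or Lebesgue null. Das and Pinchover \cite{DP} obtained criteria of both kinds for locally uniformly elliptic operators with a potential; see Hou \cite{Hou} for the Finsler case. For $L\equiv K\equiv1$, Brasco, Briani and Franzina \cite{BBF} identified the threshold in the gap condition as the bottom of an essential spectrum. The existence criteria in these papers are sufficient conditions.

We have two aims. The first is to find conditions which are also necessary. The second is to do so for every $L$ satisfying (D). For $K$ satisfying (K) define
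\begin{align*}
\mu_1(K)&:=\sup\Big\{\int_\Omega K|u|^p\diff x:\ u\in\D,\ \|u\|\le1\Big\},\\
\mu_\infty(K)&:=\lim_{\delta\to0^+}\sup\Big\{\int_\Omega K|u|^p\diff x:\ u\in\D,\ \|u\|\le1,\ m(\{u\ne0\})\le\delta\Big\}.
\end{align*}
Then $0\le\mu_\infty\le\mu_1<\infty$. If $K^+\not\equiv0$, testing near a Lebesgue point gives $\mu_1>0$, and $\lambda_1=1/\mu_1$. As in the theory of Dirichlet forms \cite{FOT}, we call a measurable set $E\subset\Omega$ \emph{invariant} if $\chi_E\eta\in\D$ for all $\eta\in C_c^1(\Omega)$. We say that $\Omega$ is \emph{$L$-connected} if every invariant set is null or has null complement. Under (D), this holds whenever $\Omega$ is connected and $L^{1-p'}\in L^1_{\rm loc}$ (see the proof of Lemma~\ref{classical}).

\begin{theorem}[Principal eigenpair]\label{T1}
Assume {\rm(D)}, {\rm(K)} and $K^+\not\equiv0$. The following are equivalent:
\begin{itemize}
\item[(i)] $\mu_\infty(K)<\mu_1(K)$;
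\item[(ii)] for some $\epsilon\in(0,1)$, $\lambda_1(\widetilde K)$ is attained whenever $K-\epsilon K^+\le\widetilde K\le K$.
\end{itemize}
If they hold, then $\lambda_1$ is the least positive eigenvalue of \eqref{P}, it is isolated, and its eigenfunctions form, together with $0$, a finite-dimensional linear space. Moreover, \eqref{P} then has a principal eigenpair if and only if $\Omega$ is $L$-connected. In that case no other positive eigenvalue has a nonnegative eigenfunction.
\end{theorem}

The theorem of \cite{DHS} is a statement about all $K$ between $-w$ and $w$. The next result decides every statement of this type.

\begin{theorem}[Weights between two bounds]\label{T2}
Assume {\rm(D)}, and let $\Kl\le\Ku$ satisfy {\rm(K)}, with $\Ku^+\not\equiv0$. Then $\lambda_1(K)$ is attained for every $K$ with $\Kl\le K\le\Ku$ and $K^+\not\equiv0$ if and only if
\begin{equation}\label{crit}
\int_\Omega\Kl\,|u|^p\diff x\ge\mu_\infty(\Ku)\quad\text{for some }u\in\D\text{ with }\|u\|\le1.
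\end{equation}
Problem \eqref{P} has a principal eigenpair for all these $K$ if and only if \eqref{crit} holds and $\Omega$ is $L$-connected.
\end{theorem}

No constant is lost in \eqref{crit}; Example~\ref{E2} computes an exact threshold. If $\Kl\le0$, then \eqref{crit} means $\mu_\infty(\Ku)=0$. As a consequence, the usual compactness hypothesis is necessary, in analogy with James' theorem on weakly compact sets \cite{Jam}. For compact $F\subset\Omega$ let $\cp_L(F):=\inf\{\|u\|^p:u\in C_c^1(\Omega),\ u\ge1\text{ on }F\}$, and for $W\ge0$ let
\[
\kappa_L(W):=\lim_{\delta\to0^+}\sup\Big\{\frac{\int_FW\diff x}{\cp_L(F)}:\ F\subset\Omega\text{ compact},\ 0<m(F)\le\delta\Big\}.
\]

\begin{corollary}\label{C1}
Let $V,W\in L^1_{\rm loc}(\Omega)$ with $V>0$ a.e. and $0\le W\not\equiv0$. The following are equivalent:
\begin{itemize}
\item[(i)] \eqref{P} has a principal eigenpair, and $\lambda_1$ is isolated, for all $L\ge V$ and all $K\le W$ with $K^+\not\equiv0$;
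\item[(ii)] \eqref{P} has a principal eigenpair for $L=V$ and all $K\not\equiv0$ with $0\le K\le W$;
\item[(iii)] $V$ satisfies {\rm(D)}, $\Omega$ is $V$-connected, and $\D_0^{1,p}(\Omega;V)$ is compactly embedded in $L^p(\Omega;W)$;
\item[(iv)] $V$ satisfies {\rm(D)}, $\Omega$ is $V$-connected, and $\kappa_V(W)=0$.
\end{itemize}
\end{corollary}

For radial bounds the condition becomes explicit, through Muckenhoupt's one-dimensional inequality \cite{Muc,OK}. Fix $r_0\in(R_1,R_2)$. For $i=1,2$ let $B_i:=\limsup_{r\to R_i}M_i(r)$, where
\[
M_i(r):=\begin{cases}
\big|\int_{r_0}^r\sigma\big|\,\big|\int_r^{R_i}\rho^{1-p'}\big|^{p-1}&\text{if $\rho^{1-p'}$ is integrable near $R_i$},\\[4pt]
\big|\int_r^{R_i}\sigma\big|\,\big|\int_{r_0}^r\rho^{1-p'}\big|^{p-1}&\text{otherwise}.
\end{cases}
\]
Consider the condition
\begin{itemize}
\item[(B)] $\rho^{1-p'}$ is locally integrable in $(R_1,R_2)$, it is integrable near at least one endpoint, and $B_1=B_2=0$.
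\end{itemize}

\begin{theorem}[Radial bounds]\label{T3}
Let $\Omega=A_{R_1}^{R_2}$ with $0\le R_1<R_2\le\infty$, and let $v,w\in L^1_{\rm loc}(R_1,R_2)$ be positive a.e. Problem \eqref{P} has a principal eigenpair for all $L\ge v(|x|)$ and all $K$ with $|K|\le w(|x|)$, $K^+\not\equiv0$, if and only if {\rm(B)} holds. Under {\rm(B)} the one-sided bound $K\le w(|x|)$ suffices, and $\lambda_1$ is isolated. Condition {\rm(A)} implies {\rm(B)}.
\end{theorem}

Thus \eqref{Ls} can be deleted from the theorem of \cite{DHS}, and (B) is the weakest possible replacement for (A). Two situations lie outside our results: weights $L$ violating (D), such as $L\equiv1$ on $\R^N$ with $p\ge N$, and sign-changing weights which violate (K) but have $\lambda_1>0$ through cancellation.

The paper is arranged as follows. Section~\ref{S2} shows that (D) alone makes bounded subsets of $\D$ precompact in measure, and draws the consequences. Section~\ref{S3} contains the proofs of Theorems~\ref{T1} and \ref{T2} and of Corollary~\ref{C1}. Theorem~\ref{T3} is proved in Section~\ref{S4}, and Section~\ref{S5} gives examples.

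\section{Weighted spaces}\label{S2}

We assume (D) in this section, except in Lemma~\ref{classical}. Unmarked integrals are over $\Omega$ with respect to Lebesgue measure. The gradient extends to an isometry of $\D$ into $Y:=L^p(\Omega;L)^N$, so $\D$ is uniformly convex. In general $\nabla u$ need not be a distributional gradient, so we first verify the usual rules of calculus.

\begin{lemma}\label{calc}
\begin{itemize}
\item[(i)] If $\{u_n\}$ is bounded in $\D$ and $u_n\to u$ in measure, then $u\in\D$ and $u_n\rightharpoonup u$.
\item[(ii)] Let $u,z\in\D$ and $\eta\in C_c^1(\Omega)$. If $\Phi\in C^1(\R^2)$ has bounded gradient and $\Phi(0)=0$, then $\Phi(u,z)\in\D$. If $f\in C^1(\R)$ and $f,f'$ are bounded, then $\eta f(u)\in\D$. The chain and product rules hold for these functions.
\item[(iii)] If $u\in\D$, then $u^+\in\D$ and $\nabla u^+=\chi_{\{u>0\}}\nabla u$. Hence $\nabla u=0$ a.e. on $\{u=0\}$.
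\item[(iv)] There is $h\in\D$ with $h>0$ a.e.
\item[(v)] If $0\le H\in L^1_{\rm loc}$, then $C_c^1(\Omega)$ is dense in $\D\cap L^p(\Omega;H)$ for the sum of the two norms. In particular, the supremum defining $\mu_1(K)$ may be taken over $C_c^1(\Omega)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Every subsequence has a further one converging a.e. to $u$ and weakly to some $\tilde u\in\D$. Mazur's lemma and (D) give $\tilde u=u$.

(ii) Approximate $u$ and $z$ by $C_c^1$ functions, in $\D$ and a.e. The composed functions belong to $C_c^1$ and converge a.e. Their gradients converge in $Y$ by dominated convergence.

(iii) Apply (ii) to $((u^+)^2+\epsilon^2)^{1/2}-\epsilon$ and let $\epsilon\to0$. Then use $u=u^+-(-u)^+$.

(iv) Take $h=\sum2^{-k}\eta_k/\|\eta_k\|$, where $0\le\eta_k\in C_c^1\setminus\{0\}$ and the sets $\{\eta_k>0\}$ cover $\Omega$.

(v) It suffices to approximate $u\ge0$. Let $C_c^1\ni\phi_n\to u$ in $\D$ and a.e. The functions $\min\{\phi_n^+,u\}$ are bounded and compactly supported. They converge to $u$ in $L^p(\Omega;H)$, and weakly in $\D$ by (i). By Mazur's lemma we may therefore assume that $u$ is bounded and compactly supported. Then $u=\eta f(u)$ with $\eta,f$ as in (ii), and $\eta f(\phi_n)\to u$ in both norms.
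\end{proof}

Compactness theorems for degenerate Sobolev spaces are usually derived from local Poincar\'e inequalities; see for example \cite{CRW}. The next one needs none. Its second step adapts the argument of Allard's strong constancy lemma \cite{All}, which is also used in \cite{DR}.

\begin{theorem}\label{rellich}
Every bounded sequence in $\D$ has a subsequence which converges in measure and weakly in $\D$, to the same limit.
\end{theorem}

\begin{proof}
\textbf{Step 1: Vector fields with a divergence.} Identify $Y^*$ with $L^{p'}(\Omega;L)^N$ by the pairing $\int Lb\cdot F$. Let $\mathcal B$ be the space of those $b\in Y^*$ for which there is $d\in L^2(\Omega)$ with
\begin{equation}\label{div}
\int Lb\cdot\nabla\phi+\int d\,\phi=0,\qquad\forall\phi\in C_c^1(\Omega).
\end{equation}
Let $0\ne F\in Y$. By the injectivity in (D), the pair $(0,F)$ is not in the closure of $\{(\phi,\nabla\phi):\phi\in C_c^1\}$ in $L^2(\Omega)\times Y$. The Hahn--Banach theorem gives $b\in\mathcal B$ with $\int Lb\cdot F\ne0$. Since $Y$ is reflexive, $\mathcal B$ is dense in $Y^*$.

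\textbf{Step 2: Compactness of truncations.} Let $\|u_n\|\le1$. By (D) we may assume that $u_n\in C_c^1(\Omega)$. Fix $0\le\eta\in C_c^1(\Omega)$ and an open ball $U\supset\operatorname{supp}\eta$. The functions $\psi_n:=\eta\arctan u_n\in C^1_c(\Omega)$ are bounded in $\D$, and $|\psi_n|\le2\eta$. Put $g_n:=L\psi_n\in L^1(\R^N)$.

Given $\epsilon>0$, Step 1 provides $b_i\in\mathcal B$ with $\int\eta L|e_i-b_i|\le\epsilon$, where $e_1,\dots,e_N$ is the standard basis. Let $d_i$ correspond to $b_i$ in \eqref{div}. In the sense of distributions on $\R^N$,
\begin{equation}\label{dec}
\partial_ig_n=a_{n,i}+\dv G_{n,i},\qquad a_{n,i}:=Lb_i\cdot\nabla\psi_n+d_i\psi_n,\qquad G_{n,i}:=L\psi_n(e_i-b_i).
\end{equation}
All these functions are supported in $\operatorname{supp}\eta$. The sequences $\{a_{n,i}\}_n$ are bounded in $L^1$, and $\|G_{n,i}\|_{L^1}\le2\epsilon$.

Let $\Gamma$ be the fundamental solution of $\Delta$ and put $T_n:=\sum_i\partial_i\Gamma*a_{n,i}$. Since $\partial_i\Gamma\in L^1_{\rm loc}(\R^N)$, the sequence $\{T_n\}$ is precompact in $L^1(U)$. For $g\in C_c^\infty(\R^N)$ we have $g=\sum_i\partial_i\Gamma*\partial_ig$, and the Calder\'on--Zygmund theorem \cite[Chapter II]{Ste} gives
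\[
|\{|\partial_i\partial_j(\Gamma*g)|>t\}|\le C_Nt^{-1}\|g\|_{L^1},\qquad t>0.
\]
Mollify \eqref{dec}. Apply the identity to the mollification of $g_n$, and the inequality to the mollified components of $G_{n,i}$. Removing the mollification by Fatou's lemma, we obtain
\[
|\{x\in U:|g_n-T_n|>\sqrt\epsilon\}|\le C_N'\sqrt\epsilon,\qquad\forall n.
\]
As $\epsilon$ is arbitrary, $\{g_n\}$ is totally bounded in the complete metric space $L^0(U)$. Since $L>0$, a subsequence of $\{\arctan u_n\}$ converges a.e. on $\{\eta>0\}$.

\textbf{Step 3: Conclusion.} By a diagonal argument, a subsequence of $\{u_n\}$ converges a.e. to some $u:\Omega\to[-\infty,\infty]$. The continuity in (D) gives $\sup_nm(\{|u_n|>k\})\to0$ as $k\to\infty$. So $u$ is finite a.e., and Lemma~\ref{calc}(i) applies.
\end{proof}

The following lemma takes the place of the Brezis--Lieb lemma \cite{BL}. It does not require pointwise convergence of the gradients, and it allows the weight to vary.

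\begin{lemma}\label{split}
Let $0\le u_n\in\D$, $\|u_n\|\le1$ and $u_n\to u$ in measure. Let $K_n\to K$ in measure, where $K_nu_n^p\in L^1$ and $K_n\le\Ku$ for some $\Ku$ satisfying {\rm(K)}. Then there are $z_n\in\D$ with $0\le z_n\le u_n$ and $m(\{z_n\ne0\})\to0$ such that
\[
\limsup_{n\to\infty}\|z_n\|^p\le1-\|u\|^p,\qquad\limsup_{n\to\infty}\int K_n(u_n^p-z_n^p)\le\int Ku^p.
\]
\end{lemma}

\begin{proof}
With $h$ from Lemma~\ref{calc}(iv), set
\[
g:=u+h,\qquad E_n:=\{u_n>g\},\qquad z_n:=(u_n-g)^+,\qquad y_n:=u_n-z_n=\min\{u_n,g\}.
\]
Since $h>0$, we have $m(E_n)\to0$, and therefore $\chi_{E_n}\nabla g\to0$ in $Y$. From
\[
\nabla z_n=\chi_{E_n}\nabla u_n-\chi_{E_n}\nabla g,\qquad\nabla y_n=\chi_{\Omega\setminus E_n}\nabla u_n+\chi_{E_n}\nabla g
\]
we get $\|y_n\|^p+\|z_n\|^p=\|u_n\|^p+o(1)$. By Lemma~\ref{calc}(i), $y_n\rightharpoonup u$. This gives the first inequality.

Next, $0\le u_n^p-y_n^p-z_n^p\le p\,g\,u_n^{p-1}\chi_{E_n}$. By H\"older's inequality and (K),
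\[
\int K_n(u_n^p-z_n^p)\le\int K_ny_n^p+C\Big(\int_{E_n}\Ku^+g^p\Big)^{1/p}.
\]
The last term tends to zero. Since $K_ny_n^p\le\Ku^+g^p\in L^1$ and $K_ny_n^p\to Ku^p$ in measure, Fatou's lemma gives the second inequality.
\end{proof}

For $0\le W\in L^1_{\rm loc}$ we put
\[
\nu(W):=\lim_{\delta\to0^+}\sup\Big\{\int_EW|u|^p:\ \|u\|\le1,\ m(E)\le\delta\Big\}\in[0,\infty].
\]
By Fatou's lemma it makes no difference whether $u$ ranges over $\D$ or over $C_c^1(\Omega)$.

\begin{proposition}\label{nu}
The weight $W$ satisfies {\rm(K)} if and only if $\nu(W)<\infty$, and then $\nu(W)=\mu_\infty(W)$. The space $\D$ is compactly embedded in $L^p(\Omega;W)$ if and only if $\nu(W)=0$. Finally, $\kappa_L(W)\le\nu(W)\le6^p\kappa_L(W)$.
\end{proposition}

\begin{proof}
The first equivalence holds because $\Omega$ is a finite union of sets $E$ with $m(E)\le\delta$. Clearly $\mu_\infty(W)\le\nu(W)$. For the converse choose $u_n\ge0$ and $E_n$ with $\|u_n\|\le1$, $m(E_n)\to0$ and $\int_{E_n}Wu_n^p\to\nu(W)$. By Theorem~\ref{rellich} we may assume that $\{u_n\}$ converges in measure. Lemma~\ref{split}, with $K_n=W\chi_{E_n}$ and $K=0$, gives $\nu(W)\le\liminf\int Wz_n^p\le\mu_\infty(W)$.

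If $\nu(W)=0$, the functions $e^{|x|}W|u|^p$ with $\|u\|\le1$ are uniformly $m$-integrable. Compactness follows from Theorem~\ref{rellich} and Vitali's theorem. Conversely, a bounded sequence with $m(\{u_n\ne0\})\to0$ converges weakly to zero, so compactness implies $\mu_\infty(W)=0$.

The inequality $\kappa_L\le\nu$ follows from the definitions. For the other one we use Maz'ya's truncation argument \cite{Maz}. Let $\kappa_\delta$ be the supremum in the definition of $\kappa_L(W)$. Let $u\in C_c^1$ and $F_k:=\{|u|\ge2^k\}$, $k\in\mathbb Z$. Take an even $\Phi\in C^1(\R)$ with $\Phi=0$ on $[0,\frac12]$, $\Phi=1$ on $[1,\infty)$ and $|\Phi'|\le3$. If $m(E)\le\delta$, inner regularity gives
\[
\int_{E\cap F_k}W\le\kappa_\delta\|\Phi(2^{-k}u)\|^p\le3^p2^{-kp}\kappa_\delta\int_{F_{k-1}\setminus F_k}L|\nabla u|^p.
\]
Multiplying by $2^{(k+1)p}$ and summing over $k$ yields $\int_EW|u|^p\le6^p\kappa_\delta\|u\|^p$.
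\end{proof}

We turn to invariant sets. Sets which differ by a null set are identified.

\begin{proposition}\label{comp}
\begin{itemize}
\item[(i)] If $E$ is invariant and $u\in\D$, then $\chi_Eu\in\D$ and $\nabla(\chi_Eu)=\chi_E\nabla u$.
\item[(ii)] $\Omega$ is the disjoint union of finitely or countably many invariant sets $\Omega_j$ of positive measure, where $\Omega_j$ has no invariant subsets except $\emptyset$ and $\Omega_j$.
\item[(iii)] If $0\le z\in\D$ and $|\nabla z|\le Gz$, where $G\ge0$ and $LG^p\in L^1_{\rm loc}$, then $\{z>0\}$ is invariant.
\end{itemize}
\end{proposition}

\begin{proof}
(i) For $u\in C_c^1$, apply the last assertion of Lemma~\ref{calc}(iii) to $\chi_Eu$ and to $u-\chi_Eu$. The general case follows by density.

(ii) By (i) and Lemma~\ref{calc}(i), the invariant sets form a $\sigma$-algebra. Let the $\Omega_j$ be its atoms with respect to $m$. Suppose that the remaining, nonatomic, part $E_0$ has positive measure. Repeated halving, as for the Rademacher functions, gives invariant sets $E_k\subset E_0$ with $m(E_k\triangle E_l)=m(E_0)/2$ for distinct $k,l\ge1$. Then $\{\chi_{E_k}h\}$ is bounded in $\D$ and has no subsequence converging in measure. This contradicts Theorem~\ref{rellich}.

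(iii) Let $\eta\in C_c^1$. The gradient of $\eta z/(z+\delta)$ is bounded by $|\nabla\eta|+|\eta|G$. Let $\delta\to0^+$ and use Lemma~\ref{calc}(i).
\end{proof}

For the classical weights, both (D) and $L$-connectedness are easy to check.

\begin{lemma}\label{classical}
Let $\Omega$ be connected and $L^{1-p'}\in L^1_{\rm loc}$. If some weight $0\le W\not\equiv0$ satisfies {\rm(K)}, then {\rm(D)} holds and $\Omega$ is $L$-connected.
\end{lemma}

\begin{proof}
By H\"older's inequality, $Y$ is continuously embedded in $L^1_{\rm loc}(\Omega)^N$. Let $\Omega'\Subset\Omega$ be a smooth domain which meets $\{W>0\}$ in a set of positive measure. Poincar\'e's inequality and (K) give $\|u\|_{W^{1,1}(\Omega')}\le C\|u\|$ on $C_c^1(\Omega)$. So $\D$ maps continuously into $W^{1,1}_{\rm loc}(\Omega)$. This map preserves gradients, hence it is injective, and (D) holds.

The rest uses only (D) and the embedding of $Y$. A bounded, compactly supported $u\in\D$ is a limit of uniformly bounded $C_c^1$ functions (see the proof of Lemma~\ref{calc}(v)), so it belongs to $W^{1,1}_{\rm loc}$. Thus $\chi_E\in W^{1,1}_{\rm loc}(\Omega)$ for every invariant $E$, and $\chi_E$ is constant.
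\end{proof}

\section{The first eigenvalue of the weighted \texorpdfstring{$p$}{p}-Laplacian}\label{S3}

In the lemmas and the proposition of this section we assume (D), (K) and $K^+\not\equiv0$.

\subsection{Positivity and simplicity}

\begin{lemma}\label{EL}
Every positive eigenvalue is at least $\lambda_1$. A function $u\in\D\setminus\{0\}$ is an eigenfunction for $\lambda_1$ if and only if $\|u\|^p=\lambda_1\int K|u|^p$.
\end{lemma}

\begin{proof}
The first assertion and the necessity follow by taking $\xi=u$ in \eqref{weak}. Conversely, assume the equality. Then $u$ and $|u|$ minimize the nonnegative functional $\|z\|^p-\lambda_1\int K|z|^p$ on $\D\cap L^p(\Omega;|K|)$. So both satisfy \eqref{weak} for $\xi$ in this space. Testing the equation for $|u|$ with $|\xi|$, where $\xi\in C_c^1$, gives
\[
\lambda_1\int K^-|u|^{p-1}|\xi|\le\lambda_1\int K^+|u|^{p-1}|\xi|+\|u\|^{p-1}\|\xi\|\le C\|\xi\|.
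\]
By Fatou's lemma, $\int|K||u|^{p-1}|\xi|\le C'\|\xi\|$ for all $\xi\in\D$. Hence \eqref{weak} extends to $\D$ by continuity.
\end{proof}

The next lemma combines the usual logarithmic estimate (cf.\ \cite{KLP}) with Picone's inequality \cite{AH}.

\begin{lemma}\label{pos}
Let $u\ge0$ be an eigenfunction for $\lambda>0$, and let $E:=\{u>0\}$. Then $\chi_EL|\nabla u|^p/u^p\in L^1_{\rm loc}$, the set $E$ is invariant, and
\begin{equation}\label{picone}
\lambda\int_EK|\xi|^p\le\|\xi\|^p,\qquad\forall\xi\in\D\cap L^p(\Omega;|K|).
\end{equation}
In particular, if $\Omega$ is $L$-connected, then $u>0$ a.e. and $\lambda=\lambda_1$.
\end{lemma}

\begin{proof}
Let $\eta\in C_c^1$, $\delta>0$ and $G_\delta:=|\nabla u|/(u+\delta)$. Testing \eqref{weak} with $|\eta|^p(u+\delta)^{1-p}$ gives
\[
(p-1)\int L|\eta|^pG_\delta^p+\lambda\int K\Big(\frac u{u+\delta}\Big)^{p-1}|\eta|^p\le p\int L(|\eta|G_\delta)^{p-1}|\nabla\eta|.
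\]
Use $pa^{p-1}b\le(p-1)a^p+b^p$ and let $\delta\to0$. This gives \eqref{picone} for $\xi=\eta$, and Lemma~\ref{calc}(v) gives it in general. Using instead $pa^{p-1}b\le\frac{p-1}2a^p+2^{p-1}b^p$, we get
\[
\frac{p-1}2\int L|\eta|^pG_\delta^p\le2^{p-1}\|\eta\|^p+\lambda\int K^-|\eta|^p.
\]
Monotone convergence gives the local integrability, and $E$ is invariant by Proposition~\ref{comp}(iii). If $E=\Omega$, then \eqref{picone} gives $\lambda\le\lambda_1$, and Lemma~\ref{EL} gives equality.
\end{proof}

Let $J$ be the set of indices $j$ for which some eigenfunction for $\lambda_1$ does not vanish a.e. on $\Omega_j$.

\begin{proposition}\label{simple}
For $j\in J$ there is an eigenfunction $\varphi_j\ge0$ for $\lambda_1$ with $\|\varphi_j\|=1$ and $\{\varphi_j>0\}=\Omega_j$. For every eigenfunction $u$ for $\lambda_1$, the function $\chi_{\Omega_j}u$ is a multiple of $\varphi_j$. Consequently, \eqref{P} has a principal eigenpair if and only if $\lambda_1$ is attained and $\Omega$ is $L$-connected.
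\end{proposition}

\begin{proof}
Let $u$ be an eigenfunction for $\lambda_1$, and test \eqref{weak} with $\chi_{\Omega_j}u^\pm$. By Lemma~\ref{EL}, each of these two functions is zero or an eigenfunction for $\lambda_1$. In the second case it is positive exactly on $\Omega_j$, by Lemma~\ref{pos}. It remains to show that two such nonnegative eigenfunctions $\varphi,\psi$ are proportional.

We start with the convexity argument of \cite{BK}. Let $\zeta:=(\varphi^p+\psi^p)^{1/p}$. Apply Lemma~\ref{calc}(ii) to $(|s|^p+|t|^p+\epsilon^p)^{1/p}-\epsilon$ and let $\epsilon\to0$. This shows that $\zeta\in\D$ and
\[
\frac{\nabla\zeta}\zeta=\frac{\varphi^p}{\zeta^p}\,\frac{\nabla\varphi}\varphi+\frac{\psi^p}{\zeta^p}\,\frac{\nabla\psi}\psi\quad\text{on }\Omega_j.
\]
By strict convexity, $|\nabla\zeta|^p\le|\nabla\varphi|^p+|\nabla\psi|^p$ on $\Omega_j$, with equality only where $\nabla\varphi/\varphi=\nabla\psi/\psi$. On the other hand,
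\[
\|\zeta\|^p\ge\lambda_1\int K\zeta^p=\|\varphi\|^p+\|\psi\|^p.
\]
Hence $\nabla\varphi/\varphi=\nabla\psi/\psi$ a.e. on $\Omega_j$. For $t>0$ the function $z:=(\varphi-t\psi)^+$ therefore satisfies $\nabla z=z\chi_{\Omega_j}\nabla\varphi/\varphi$. By Lemma~\ref{pos} and Proposition~\ref{comp}(iii), the set $\{\varphi>t\psi\}$ is invariant, so it is $\emptyset$ or $\Omega_j$. As $t$ is arbitrary, $\varphi/\psi$ is constant on $\Omega_j$.
\end{proof}

\subsection{Existence and nonexistence}

\begin{lemma}\label{exist}
Suppose that $\mu_\infty(K)<\mu_1(K)$. If $\|u_n\|\le1$ and $\int K|u_n|^p\to\mu_1(K)$, then a subsequence converges in $\D$ to an eigenfunction for $\lambda_1$.
\end{lemma}

\begin{proof}
By Theorem~\ref{rellich} we may assume that $u_n\to u$ in measure and weakly. Lemma~\ref{split}, applied to $|u_n|$ with $K_n=K$, gives
\[
\mu_1\le\int K|u|^p+\mu_\infty(1-\|u\|^p)\le\mu_1\|u\|^p+\mu_\infty(1-\|u\|^p).
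\]
Hence $\|u\|=1$ and $\int K|u|^p=\mu_1$. Uniform convexity and Lemma~\ref{EL} finish the proof.
\end{proof}

For the necessity of \eqref{crit} we raise $\Kl$ step by step on smaller and smaller sets. The scheme resembles the construction of best compact approximants in \cite{ABJS}.

\begin{proof}[Proof of Theorem~\ref{T2}]
The last assertion follows from the first and Proposition~\ref{simple}. Put $b:=\mu_\infty(\Ku)$.

\textbf{Step 1: Sufficiency.} Let $u$ be as in \eqref{crit}, and let $\Kl\le K\le\Ku$ with $K^+\not\equiv0$. Then
\[
\mu_1(K)\ge\int K|u|^p\ge b\ge\mu_\infty(K).
\]
If the first inequality is an equality, then $u$ attains $\mu_1(K)>0$. Otherwise Lemma~\ref{exist} applies. In both cases $\lambda_1(K)$ is attained.

\textbf{Step 2: An increasing sequence of weights.} Suppose that \eqref{crit} fails. Taking $u=0$ shows that $b>0$. Also $b_0:=\mu_1(\Kl)\le b$. If $b_0=b$, then $\Kl^+\not\equiv0$ and $\lambda_1(\Kl)$ is not attained, and we are done.

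So let $b_0<b$, and fix $b_0<b_1<b_2<\cdots$ with $b_j\to b$. We construct weights $\Kl=H_0\le H_1\le\dots\le\Ku$ and bounded, compactly supported functions $0\le\zeta_j\in\D$ such that, for $j\ge1$,
\begin{equation}\label{ind}
\mu_1(H_j)=b_j,\qquad\|\zeta_j\|=1,\qquad m(\{\zeta_j\ne0\})\le2^{-j},\qquad\int H_j\zeta_j^p>b_{j-1}.
\end{equation}
Let $H_{j-1}$ be given. By the definition of $b$, there are $f_n\in\D$ with $\|f_n\|\le1$ and $\int\Ku|f_n|^p>b_j$ such that the sets $F_n:=\{f_n\ne0\}$ satisfy $m(F_n)\to0$. Consider
\[
\gamma_n(t):=\mu_1\big(H_{j-1}+t\chi_{F_n}(\Ku-H_{j-1})\big),\qquad0\le t\le1.
\]
This function is finite, and by Lemma~\ref{calc}(v) it is a supremum of affine functions. So it is convex and lower semicontinuous, hence continuous on $[0,1]$. Moreover $\gamma_n(0)=b_{j-1}$ and $\gamma_n(1)>b_j$. Choose $t_n$ with $\gamma_n(t_n)=b_j$ and denote the corresponding weight by $K_n$. Then $H_{j-1}\le K_n\le\Ku$, $\mu_1(K_n)=b_j$, and $K_n\to H_{j-1}$ in measure.

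Choose $\phi_n\in C_c^1$ with $\|\phi_n\|\le1$ and $\int K_n|\phi_n|^p\to b_j$. Along a subsequence, $|\phi_n|\to u$ in measure. Let $z_n$ be given by Lemma~\ref{split} for $u_n=|\phi_n|$. Then
\[
b_j\le\int H_{j-1}u^p+\liminf_{n\to\infty}\int K_nz_n^p\le b_{j-1}\|u\|^p+b_j(1-\|u\|^p).
\]
This forces $u=0$. Hence $\liminf\int K_nz_n^p\ge b_j$, while $\limsup\|z_n\|\le1$. For $n$ large, $H_j:=K_n$ and $\zeta_j:=z_n/\|z_n\|$ satisfy \eqref{ind}. The function $\zeta_j$ is bounded and compactly supported because $0\le z_n\le|\phi_n|$.

\textbf{Step 3: A weight without a minimizer.} Let $H:=\sup_jH_j\le\Ku$. By Lemma~\ref{calc}(v) and monotone convergence, $\mu_1(H)=b$. Since $(H-\Kl)\zeta_j^p\in L^1$, there are $\theta_j\in(0,1)$ with
\[
\int\big(\Kl+\theta_j(H-\Kl)\big)\zeta_j^p>b_{j-1}.
\]
Define
\[
\theta:=\sup_j\theta_j\chi_{\{\zeta_j\ne0\}},\qquad K:=\Kl+\theta(H-\Kl).
\]
By \eqref{ind} and the Borel--Cantelli lemma, a.e. point belongs to only finitely many of the sets $\{\zeta_j\ne0\}$. So $\theta<1$ a.e. We have $\Kl\le K\le H$ and $\int K\zeta_j^p>b_{j-1}$ for all $j$. Thus $\mu_1(K)=b$, and in particular $K^+\not\equiv0$.

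Suppose that $\|u\|\le1$ and $\int K|u|^p=b$. Since $\int H|u|^p\le b$, we get
\[
(1-\theta)(H-\Kl)|u|^p=(H-K)|u|^p=0\quad\text{a.e.}
\]
So $K=\Kl$ a.e. on $\{u\ne0\}$, and $b=\int\Kl|u|^p\le b_0$, a contradiction. Hence $\lambda_1(K)$ is not attained.
\end{proof}

\subsection{Proofs of Theorem~\ref{T1} and Corollary~\ref{C1}}

\begin{proof}[Proof of Theorem~\ref{T1}]
Apply Theorem~\ref{T2} with $\Kl=K-\epsilon K^+$ and $\Ku=K$. Since $\Kl\le(1-\epsilon)K$, we have
\[
\mu_1(K)-\epsilon\mu_1(K^+)\le\mu_1(\Kl)\le(1-\epsilon)\mu_1(K).
\]
The left inequality shows that (i) implies \eqref{crit} for small $\epsilon$. The right one shows that \eqref{crit} implies (i). So (i) and (ii) are equivalent.

Assume (i). By Lemmas~\ref{EL} and \ref{exist}, $\lambda_1$ is the least positive eigenvalue. The set $J$ is finite, since otherwise the $\varphi_j$ would tend to zero in measure, contrary to Lemma~\ref{exist}. By Proposition~\ref{simple} and Lemma~\ref{EL}, the eigenfunctions for $\lambda_1$ are exactly the nonzero linear combinations of the $\varphi_j$, $j\in J$. The assertions involving $L$-connectedness follow from Proposition~\ref{simple} and Lemma~\ref{pos}.

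It remains to prove isolation. Suppose that eigenvalues $\lambda^{(n)}>\lambda_1$, with eigenfunctions $u_n$, converge to $\lambda_1$. By Proposition~\ref{comp}(i), each $\chi_{\Omega_j}u_n$ solves the same equation as $u_n$. So we may assume that $u_n$ vanishes outside some $\Omega_{j_n}$ and that $u_n^+\ne0$. Testing gives $\|u_n^\pm\|^p=\lambda^{(n)}\int K(u_n^\pm)^p$.

By Lemma~\ref{exist}, a subsequence of $u_n^+/\|u_n^+\|$ converges to an eigenfunction for $\lambda_1$. The limit is nonzero, so along a further subsequence $j_n$ equals a fixed $j\in J$, and the limit is $\varphi_j$. If $u_n^-=0$ for such an $n$, then $\{u_n>0\}=\Omega_j$, and \eqref{picone} with $\xi=\varphi_j$ gives $\lambda^{(n)}\le\lambda_1$, which is false. Hence $u_n^-\ne0$, and a subsequence of $u_n^-/\|u_n^-\|$ also converges to $\varphi_j$. Since $u_n^+u_n^-=0$, we obtain $\varphi_j^2=0$, a contradiction.
\end{proof}

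\begin{proof}[Proof of Corollary~\ref{C1}]
Clearly (i) implies (ii), and (iii) is equivalent to (iv) by Proposition~\ref{nu}.

Assume (ii) and take $K=W$. Then $V$ satisfies (D), and $W$ satisfies (K) because $\lambda_1(W)>0$. Theorem~\ref{T2}, with $\Kl=0$ and $\Ku=W$, shows that $\Omega$ is $V$-connected and $\mu_\infty(W)=0$. Proposition~\ref{nu} gives (iii).

Assume (iii) and let $L\ge V$. The natural map $\D_0^{1,p}(\Omega;L)\to\D_0^{1,p}(\Omega;V)$ has norm at most one. It preserves gradients, so it is injective. Hence $L$ satisfies (D). A set invariant for $L$ is invariant for $V$, so $\Omega$ is $L$-connected. Every $K\le W$ with $K^+\not\equiv0$ satisfies (K) and $\mu_\infty(K)=0<\mu_1(K)$. Theorem~\ref{T1} gives (i).
\end{proof}

\section{Radially symmetric domains}\label{S4}

In this section $\Omega=A_{R_1}^{R_2}$, the functions $v,w$ are as in Theorem~\ref{T3}, and $L=v(|x|)$. We use polar coordinates $(r,\omega)$, with $\omega$ in the unit sphere $S_1$.

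We need two one-dimensional facts. The first is Muckenhoupt's inequality \cite{Muc}: if $f$ is absolutely continuous on $(a,b)$ and vanishes at $a$, then
\begin{equation}\label{muck}
\int_a^b\sigma|f|^p\le c_p\sup_{a<r<b}\Big[\int_r^b\sigma\,\Big(\int_a^r\rho^{1-p'}\Big)^{p-1}\Big]\int_a^b\rho|f'|^p,\qquad c_p:=\frac{p^p}{(p-1)^{p-1}}.
\end{equation}
The interval may be unbounded, and the mirror statement holds if $f$ vanishes at $b$. The second is that, for $R_1<a<b<R_2$,
\begin{equation}\label{cond}
\inf\Big\{\int_a^b\rho g^p:\ 0\le g\in C_c(a,b),\ \int_a^bg=1\Big\}\le\Big(\int_a^b\rho^{1-p'}\Big)^{1-p},
\end{equation}
where the right side is $0$ if the integral diverges. Indeed, the bounded function $g_\epsilon=(\rho+\epsilon)^{1-p'}$ satisfies $\rho g_\epsilon^p\le g_\epsilon$. Approximate it boundedly and a.e. by nonnegative functions in $C_c(a,b)$, normalize, and let $\epsilon\to0$.

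\begin{lemma}\label{raddom}
Condition {\rm(D)} and the $L$-connectedness of $\Omega$ hold simultaneously if and only if $\rho^{1-p'}$ is locally integrable and is integrable near at least one endpoint.
\end{lemma}

\begin{proof}
Assume the integrability conditions. For $u\in C_c^1(\Omega)$, H\"older's inequality on rays gives, as in \cite[Theorem 2.1]{DHS},
\begin{equation}\label{rays}
\begin{aligned}
\|u(r,\cdot)\|_{L^p(S_1)}^p&\le P(r)\|u\|^p,\\
\|u(r,\cdot)-u(s,\cdot)\|_{L^p(S_1)}^p&\le\Big|\int_r^s\rho^{1-p'}\Big|^{p-1}\|u\|^p.
\end{aligned}
\end{equation}
Since $P$ is locally bounded, Lemma~\ref{classical} applies with $W$ the characteristic function of a compact annulus.

Conversely, assume (D). Suppose that $\rho^{1-p'}$ is integrable in no neighborhood of some $r_*\in(R_1,R_2)$. By \eqref{cond} there are $C^1$ functions $0\le f_n\le1$ with $f_n\to\chi_{(R_1,r_*)}$ a.e. and $\int\rho|f_n'|^p\to0$. Lemma~\ref{calc}(i), applied to $\eta f_n(|x|)$, shows that $A_{R_1}^{r_*}$ is invariant. So $\Omega$ is not $L$-connected. Finally, if $\rho^{1-p'}$ is integrable near neither endpoint, then \eqref{cond} gives radial $u_n\in C_c^1(\Omega)$, equal to $1$ on a fixed annulus, with $\|u_n\|\to0$. This contradicts (D).
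\end{proof}

\begin{proposition}\label{radnu}
Under the conditions of Lemma~\ref{raddom}, the number $B:=\max\{B_1,B_2\}$ satisfies $B\le\nu(w)\le c_pB$.
\end{proposition}

\begin{proof}
\textbf{Estimate from above.} Let $B<\infty$ and $\epsilon>0$. Choose $R_1<a<r_0<b<R_2$ with $M_1\le B+\epsilon$ on $(R_1,a]$ and $M_2\le B+\epsilon$ on $[b,R_2)$. Let $\mathcal U:=\{u\in C_c^1(\Omega):\|u\|\le1\}$.

We claim that $\mathcal U$ is precompact in $C([a,b];L^p(S_1))$. It is equicontinuous by \eqref{rays}. Let $r\in[a,b]$ and let $I\Subset(R_1,R_2)$ be an open interval containing $r$. For $u\in\mathcal U$ we have
\[
\int_I\rho(s)s^{-p}\|\nabla_\omega u(s,\cdot)\|^p_{L^p(S_1)}\diff s\le1.
\]
Hence there is $s\in I$ with $\|u(s,\cdot)\|_{W^{1,p}(S_1)}\le C_I$, where $C_I$ does not depend on $u$. By Rellich's theorem on $S_1$ and \eqref{rays}, the set $\{u(r,\cdot):u\in\mathcal U\}$ lies within distance $(\int_I\rho^{1-p'})^{1/p'}$ of a compact subset of $L^p(S_1)$. As $I$ is arbitrarily short, this set is precompact. The Arzel\`a--Ascoli theorem proves the claim.

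Define $Tu:=u$ for $a\le r\le b$. For $r>b$, put $Tu:=0$ if $\rho^{1-p'}$ is integrable near $R_2$, and $Tu(r,\omega):=u(b,\omega)$ otherwise. In the second case $\int_b^{R_2}\sigma<\infty$, because $M_2(b)<\infty$. Define $Tu$ for $r<a$ in the same way. By the claim, $T\mathcal U$ is precompact in $L^p(\Omega;w)$. So $\int_Ew|Tu|^p\to0$ as $m(E)\to0$, uniformly in $u\in\mathcal U$.

On each ray, the function $u-Tu$ restricted to $(b,R_2)$ vanishes at $R_2$ in the first case and at $b$ in the second. In both cases the supremum in the appropriate form of \eqref{muck} is at most $\sup_{r>b}M_2(r)$. The same applies to $(R_1,a)$. Hence $\int w|u-Tu|^p\le c_p(B+\epsilon)$ for $u\in\mathcal U$, and $\nu(w)\le c_p(B+\epsilon)$ follows.

\textbf{Estimate from below.} We treat $B_2$; the case of $B_1$ is symmetric. Let
\[
S(b):=\sup_{u\in\mathcal U}\int_{A_b^{R_2}}w|u|^p.
\]
Since $m(A_b^{R_2})\to0$ as $b\to R_2$, we have $\lim_{b\to R_2}S(b)\le\nu(w)$.

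Suppose that $\rho^{1-p'}$ is integrable near $R_2$. Test with radial functions which have a fixed profile on $(R_1,b)$, equal $1$ on $[b,r]$, and decrease to zero on $(r,R_2)$ according to \eqref{cond}. This gives, for every $b$,
\[
S(b)\ge\limsup_{r\to R_2}\frac{\int_b^r\sigma}{C_b+\big(\int_r^{R_2}\rho^{1-p'}\big)^{1-p}}=B_2.
\]
In the other case, test with radial functions which rise from $0$ to $1$ on $(r_0,b)$ according to \eqref{cond}, equal $1$ on $[b,r]$, and then decrease to zero with arbitrarily small energy. Letting $r\to R_2$ gives $S(b)\ge M_2(b)$. In both cases $\nu(w)\ge B_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
By Lemma~\ref{raddom} and Propositions~\ref{nu} and \ref{radnu}, condition (B) is equivalent to statement (iii) of Corollary~\ref{C1} with $V=v(|x|)$ and $W=w(|x|)$. The property in the theorem follows from statement (i) of that corollary and implies statement (ii). It remains to show that (A) implies (B).

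Since $P$ is finite, $\rho^{1-p'}$ is integrable near at least one endpoint. By symmetry it is enough to consider $B_2$. If $\rho^{1-p'}$ is integrable near $R_2$, then $\Pi(r):=(\int_r^{R_2}\rho^{1-p'})^{p-1}$ decreases to zero and equals $P(r)$ near $R_2$. So $M_2(r)=\int_{r_0}^r\Pi(r)\sigma(\tau)\diff\tau\to0$ by dominated convergence, with majorant $\Pi\sigma$. Otherwise $P(r)=(\int_{R_1}^r\rho^{1-p'})^{p-1}$ is increasing, and $M_2(r)\le\int_r^{R_2}P\sigma\to0$.
\end{proof}

\section{Applications}\label{S5}

\begin{example}[Slowly decaying weight]
Let $1<p<N$, $\Omega=A_1^\infty$, $v\equiv1$ and $w(r)=r^{-p}/\log(er)$. For large $r$ we have $P\sigma=c/(r\log(er))$, so (A) fails. On the other hand $B_1=0$ and $M_2(r)=O(1/\log r)$, so (B) holds and Theorem~\ref{T3} applies. Here $(\int_1^r\sigma)(\int_r^\infty\rho^{1-p'})^{p-1}$ tends to zero at both endpoints, which is the condition called (OK) in \cite{DHS}. An example satisfying (OK) but not (A) was asked for in \cite[Remark 2.7]{DHS}.
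\end{example}

\begin{example}[An exact threshold without compactness]\label{E2}
Let $N=3$, $p=2$, $\Omega=A_1^\infty$, $L\equiv1$, $\frac12<\alpha<1$ and
\[
W(x):=\frac1{|x|^2(1-|x|^{\alpha-1})}.
\]
Then $B_1=0$ and $B_2=1$. By Propositions~\ref{nu} and \ref{radnu}, $W$ satisfies (K) and $\mu_\infty(W)\le4$. The best constant in Hardy's inequality $\int|x|^{-2}u^2\le C\int|\nabla u|^2$ on $C_c^1(\R^3\setminus\{0\})$ is $4$. Since $W\ge|x|^{-2}$, dilating almost optimal functions to infinity gives $\mu_\infty(W)=4$.

The positive function $\varphi=|x|^{-\alpha}-|x|^{-1}$ belongs to $\D$ and satisfies $-\Delta\varphi=\alpha(1-\alpha)W\varphi$. So $\lambda_1(W)=\alpha(1-\alpha)$ by Lemma~\ref{pos}. Let $0<\theta\le1$. By Theorem~\ref{T2}, problem \eqref{P} has a principal eigenpair for every $K$ with $\theta W\le K\le W$ if and only if
\[
\theta\ge4\alpha(1-\alpha).
\]
\end{example}

\begin{example}[Arbitrary singular set]
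Let $L\equiv1$, $p<N$, let $\Omega$ be connected, and let $0\le K\not\equiv0$ satisfy (K). Suppose that each point of $\R^N\cup\{\infty\}$ has a neighborhood $U$ with $\mu_1(K\chi_U)<\mu_1(K)$. Take a finite cover by such sets $U_i$, and let $c:=\max_i\mu_1(K\chi_{U_i})$. Take smooth $\eta_i\ge0$, supported in $U_i$ and constant near infinity, with $\sum\eta_i^p=1$. If $\|u_n\|\le1$ and $m(\{u_n\ne0\})\to0$, then $u_n\to0$ in $L^p_{\rm loc}(\R^N)$ by Sobolev's inequality. Hence
\[
\int K|u_n|^p=\sum_i\int K|\eta_iu_n|^p\le c\sum_i\|\eta_iu_n\|^p\le c+o(1).
\]
Thus $\mu_\infty(K)\le c<\mu_1(K)$, and Theorem~\ref{T1} gives a principal eigenpair with $\lambda_1$ isolated. The local hypothesis made here follows from the one in \cite[Theorem 4]{AD}. So the further assumption of that theorem, that the closure of the singular set of $K$ be Lebesgue null, is not needed.
\end{example}

\begin{example}[Everywhere degenerate weight]
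Let $\Omega=(0,1)^2$, let $a:(0,1)\to(0,1]$ be any measurable function, and let $L(x)=a(x_1)+a(x_2)$. For $u\in C_c^1(\Omega)$,
\[
a(x_2)|u(x)|^p\le\int_0^1(L|\nabla u|^p)(t,x_2)\diff t,\qquad a(x_1)|u(x)|^p\le\int_0^1(L|\nabla u|^p)(x_1,t)\diff t.
\]
Multiplying and integrating gives $\int a(x_1)a(x_2)|u|^{2p}\le\|u\|^{2p}$. Moreover, a Cauchy sequence for $\|\cdot\|$ has a subsequence converging in $W^{1,p}(0,1)$ on almost every horizontal and vertical segment. These two facts give (D). They also show that the characteristic function of an invariant set is a.e. constant on almost every such segment, so $\Omega$ is $L$-connected.

Let $0\le g\in L^2(\Omega)$ and $W:=g\sqrt{a(x_1)a(x_2)}$. Then $\int_EW|u|^p\le\|g\|_{L^2(E)}\|u\|^p$, so $\nu(W)=0$. By Corollary~\ref{C1}, every $K\le W$ with $K^+\not\equiv0$ has a principal eigenpair, and $\lambda_1$ is isolated. Now let $\{q_k\}$ be dense in $(0,1)$ and take
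\[
a(t)=\exp\Big(-\sum_k2^{-k}|t-q_k|^{-1/2}\Big),
\]
which is positive a.e. For this choice no negative power of $L$ is integrable on any nonempty open set.
\end{example}

\end{document}
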